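# GADTs are observationally conservative over System F

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend call-by-value System F with higher kinds, arbitrary recursive types, and GADTs whose type constructors are injective and discriminable. We prove that at System F types the extended language distinguishes no more programs than System F with a divergent constant does. The inclusion of System F with recursion is therefore fully abstract, and the same holds for System F with nested types. Every observational equivalence and every equational free theorem of these languages survives the addition of GADTs. The theorem does not extend to higher-kinded interfaces: with one quantifier of kind $\star\to\star$, a GADT client can read a value that is hidden from all clients in $F_\omega$ with recursive types. Finally, we give a relational interpretation of the whole language that satisfies the Abstraction Theorem and coincides with the observational preorder at every closed type.

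## 1. Introduction

Johann and Ghiorzi [JG21] ask whether parametricity [Rey83, Wad89] still holds when nested types and GADTs are added to a polymorphic calculus. They construct a parametric model for nested types in a predicative calculus, and find that the construction does not extend to GADTs.

**Previous results.**

- Further obstructions to functorial semantics of GADTs appear in [JGJ21, CGJ24]. Cagne and Johann [CJ24] propose a relational interpretation, but leave its formal development open.
- Parametricity is known for type representations [VW10], for equality types encoded in $F_\omega$ [Atk12], and for inductive families [BJP12]. These treatments do not provide injectivity of type constructors, which GADT pattern matching in Haskell and OCaml uses.
- The strongest result for GADTs with injectivity is due to Sieczkowski, Stepanenko, Sterling and Birkedal [SSSB24]. They construct a sound binary model in which representation independence can be proved. They also show that their type equalities are not macro-expressible in $F_\omega$.

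A sound model transfers the equivalences that can be proved in it. Whether *all* System F equivalences survive is a question of full abstraction. For *simple* types, Devriese, Martin and Patrignani [DMP21] prove that adding recursive types to a language with recursion is fully abstract, and they state the belief that this scales to System F. Polymorphism is a real obstacle: the expected full abstraction of System F into calculi with dynamic sealing or gradual typing is false [DPP18].

**New results.** Theorem 1 proves full abstraction for adding recursive types, higher kinds and GADTs to System F, all at once. Theorem 2 shows that the corresponding statement for $F_\omega$ with recursive types is false. Theorem 3 gives an Abstraction Theorem and an operational Identity Extension Lemma at all types, GADTs included.

The languages are call-by-value, and their only effect is divergence. The tests we construct use divergence, so we make no claim about equivalence with respect to total contexts only.

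**Method.** We translate a test that uses GADTs into System F. Types chosen by the program under test are treated as fresh names. Each polymorphic value of the test becomes a table, with one entry for each instantiation *up to renaming of those names*. Within an entry, every type equation is syntactically true or false, so equality evidence is no longer needed. The names remain bound by ordinary System F quantifiers. The tables are infinite, but a terminating run uses only a finite part of them.

Approximate back-translation comes from [DPPK17], and its type-indexed form and size-bounded runs from [DMP21]. Tables of specializations are familiar from monomorphization [LSB25], fresh names for an opponent's types from [LL08], and permutation arguments from [GP02].

## 2. Languages and main statements

### Terms

Evaluation does not depend on types, so we erase them from terms:

$$e::=x\mid\lambda x.e\mid e\,e\mid c(\bar e)\mid \mathsf{case}\ e\ \mathsf{of}\ \{c(\bar x)\mapsto e_c\}_c\mid\Omega .$$

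Here $c$ ranges over data constructors, including the nullary constructor $()$. Type abstraction appears as $\lambda\_.e$ and type application as $e\,()$. Values are $\lambda x.e$ and $c(\bar v)$. Evaluation is left-to-right call-by-value, with $\Omega\to\Omega$. We write $e{\Downarrow}$ if $e$ evaluates to a value, and use $C$ for evaluation contexts.

### Types

Kinds are $\kappa::=\star\mid\kappa\to\kappa$. Type expressions are simply kinded $\lambda$-terms, modulo $\beta\eta$, over the constants in the tables below.

A type of kind $\star$ headed by a constant is either negative or positive, and it has finitely many *clauses*. A prefix $[\bar\beta;\Phi]$ on a clause binds the variables $\bar\beta$ and imposes the type equations $\Phi$. Empty parts are omitted.

| Negative type | Clause |
|---|---|
| $\sigma\to\tau$ | $\sigma\Rightarrow\tau$ |
| $\forall_\kappa\varphi$ | $[\beta]\ 1\Rightarrow\varphi\beta$ |
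| $(\sigma\equiv_\kappa\sigma')\supset\tau$ | $[\sigma=\sigma']\ 1\Rightarrow\tau$ |

| Positive type | Clauses |
|---|---|
| $0$ | none |
| $1$ | $()$ |
| $\sigma\times\tau$ | $\mathsf{pair}(\sigma,\tau)$ |
| $\sigma+\tau$ | $\mathsf{inl}(\sigma)$ and $\mathsf{inr}(\tau)$ |
| $\exists_\kappa\varphi$ | $[\beta]\ \mathsf{pack}(\varphi\beta)$ |
| $\mu_\kappa\varphi\,\bar\sigma$ | $\mathsf{fold}(\varphi\,(\mu_\kappa\varphi)\,\bar\sigma)$ |
| $(\sigma\equiv_\kappa\sigma')\wedge\tau$ | $[\sigma=\sigma']\ \mathsf{refl}(\tau)$ |
| $H\bar\sigma$ | $c(\bar\tau[\bar\sigma/\bar\alpha])$ for each declared $c:\forall\bar\alpha.\,\bar\tau\to H\bar\alpha$ |
| $D\bar\sigma$ | $[\bar\beta;\bar\sigma=\bar\upsilon]\ c(\bar\tau)$ for each declared $c:\forall\bar\beta.\,\bar\tau\to D\bar\upsilon$ |

The *nested types* $H$ and the *GADTs* $D$ come from a fixed finite signature of closed, mutually recursive declarations. There is no positivity condition. We put $\mathsf{Eq}(\sigma,\tau)=(\sigma\equiv\tau)\wedge1$ and $\mathsf{Bool}=1+1$.

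The **F-types** are generated from variables of kind $\star$ by $\to,\times,+,0,1$, the $H$'s, and the binders $\forall\alpha,\exists\alpha,\mu\alpha$ with $\alpha:\star$. We require the parameters of each $H$ to have kind $\star$, and its constructor arguments to be F-types. This includes truly nested types such as bushes. A clause of an F-type has no equations, binds only variables of kind $\star$, and consists of F-types.

### Typing

For a finite set $\Psi$ of equations, write $\Psi\models\Phi$ if every substitution that unifies $\Psi$ also unifies $\Phi$. This validates injectivity of every type constant. It also validates discriminability, since equations with no unifier entail everything.

The language $\mathsf G$, modelled on the calculus of [SSSB24], has judgments $\Psi;\Gamma\vdash e:\tau$ and the following rules. We omit $\Psi;\Gamma$ where it is unchanged.

- **(var), (Ω)** $x:\Gamma(x)$, and $\Omega:\tau$ for every $\tau$.
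- **(conv)** From $e:\sigma$ and $\Psi\models\sigma=\tau$ infer $e:\tau$.
- **(abs)** Let $\tau$ have clause $[\bar\beta;\Phi]\,\sigma\Rightarrow\sigma'$. From $\Psi,\Phi;\Gamma,x{:}\sigma\vdash e:\sigma'$ infer $\lambda x.e:\tau$.
- **(app)** For the same $\tau$, from $e:\tau$, $\Psi\models\Phi[\bar\upsilon/\bar\beta]$ and $e':\sigma[\bar\upsilon/\bar\beta]$ infer $e\,e':\sigma'[\bar\upsilon/\bar\beta]$.
- **(con)** Let $\tau$ have a clause $[\bar\beta;\Phi]\,c(\bar\sigma)$. From $\Psi\models\Phi[\bar\upsilon/\bar\beta]$ and $\bar e:\bar\sigma[\bar\upsilon/\bar\beta]$ infer $c(\bar e):\tau$.
- **(case)** Let $\tau$ be positive. From $e:\tau$, and $\Psi,\Phi;\Gamma,\bar x{:}\bar\sigma\vdash e_c:\tau'$ for each clause $[\bar\beta;\Phi]\,c(\bar\sigma)$ of $\tau$, infer $\mathsf{case}\ e\ \mathsf{of}\ \{c(\bar x)\mapsto e_c\}_c:\tau'$.

In (abs) and (case), the variables $\bar\beta$ are not free in $\Psi,\Gamma,\tau,\tau'$.

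There are sublanguages $\mathsf F_\Omega\subseteq\mathsf F_\mu\subseteq\mathsf F_{\omega\mu}\subseteq\mathsf G$:

- $\mathsf F_{\omega\mu}$ omits equations, the two equality formers and the $D$'s.
- $\mathsf F_\mu$ uses only F-types.
- $\mathsf F_\Omega$ also omits $\mu$ and the $H$'s. It is System F with products, sums, existentials and $\Omega$.

System F with a fixed-point combinator lies between $\mathsf F_\Omega$ and $\mathsf F_\mu$.

An *$\mathcal L$-test* at a closed type $\tau$ is a closed term $K:\tau\to1$ of the language $\mathcal L$. For closed $\mathsf G$-terms $M,N:\tau$, write $M\le_{\mathcal L}N$ if $K\,M{\Downarrow}$ implies $K\,N{\Downarrow}$ for all $\mathcal L$-tests $K$. As usual, open terms and general contexts reduce to this case by abstracting over the free variables and a dummy argument.

### Statements

**Theorem 1 (conservativity).** *Let $\tau$ be a closed F-type and $K$ a $\mathsf G$-test at $\tau$. There is a set $A(K)$ of $\mathsf F_\mu$-tests at $\tau$ such that, for every closed $\mathsf G$-term $M:\tau$,*

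$$K\,M{\Downarrow}\quad\Longleftrightarrow\quad K'M{\Downarrow}\ \text{ for some }K'\in A(K).$$

*If $\tau$ is a type of $\mathsf F_\Omega$, the tests can be taken in $\mathsf F_\Omega$.*

**Corollary.**

1. *At F-types, $\le_{\mathsf G}$ equals $\le_{\mathsf F_\mu}$. At types of $\mathsf F_\Omega$ it equals $\le_{\mathsf F_\Omega}$. Hence $\mathsf F_\Omega$, System F with recursion, and $\mathsf F_\mu$ embed fully abstractly in each larger language above.*
2. *Let $P,Q:\sigma\to\tau$ be closed values of $\mathsf F_\mu$, of closed type. If $P\,M\le_{\mathsf F_\mu}Q\,M$ for all closed $\mathsf F_\mu$-terms $M:\sigma$, then $P\,M\le_{\mathsf G}Q\,M$ for all closed $\mathsf G$-terms $M:\sigma$.*

Part 2 says that an equational free theorem remains true when both the polymorphic program and its clients use GADTs.

**Theorem 2 (failure at higher kinds).** *Two closed $\mathsf F_{\omega\mu}$-values of type*

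$$\exists a.\,\exists b.\ a\times(b\to\mathsf{Bool})\times\big(\forall f{:}\star\to\star.\ f(a\times0)\to f(b\times0)\big)$$

*are equivalent for $\mathsf F_{\omega\mu}$-tests but are separated by a $\mathsf G$-test.*

Theorem 3 is stated in Section 8.

## 3. Indexed relations

This section sets up step-indexed relations in the style of [AM01, Ahm06].

*Extended terms* are well-founded trees that may also contain:

- objects $\langle i\mapsto\lambda x.e_i\rangle_{i\in I}$ with $I\subseteq\mathbb N$, which are values;
- calls $e.i(e')$, evaluated left to right, with $\langle\cdots\rangle.i(v)\to e_i[v/x]$ for $i\in I$;
- constructors $\mathsf{in}_i$ for $i\in\mathbb N$, and case expressions with countably many branches.

The *size* $|e|\ge1$ counts the nodes of $e$ outside all function bodies, methods and case branches. It is finite. A run $e_0\to\cdots\to e_j$ ending in a value is *$k$-bounded* if $h+|e_h|\le k$ for all $h\le j$. Every terminating run is $k$-bounded for large $k$.

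An *indexed relation* is a sequence $R_0\supseteq R_1\supseteq\cdots$ of relations on closed extended values, where $R_0$ relates everything. Unions and intersections are taken at each positive index.

We work in two **directions**. In the *forward* direction, $(e,e')\in E_k(R)$ means:

> if $e$ has a $k$-bounded run of length $j$ to $v$, then $e'$ evaluates to some $v'$ with $(v,v')\in R_{k-j}$.

In the *backward* direction, we assume instead a $k$-bounded run of length $j$ from $e'$ to $v'$, and require $e$ to evaluate to some $v$ with $(v,v')\in R_{k-j}$. The side whose run is assumed is the *observed* side. Through Section 5, everything is defined and proved for each direction separately.

- **(E1)** $E_0(R)$ relates all closed terms, $E_{k+1}(R)\subseteq E_k(R)$, and $R_k\subseteq E_k(R)$. Also, $E_k$ is monotone in $R$.
- **(E2)** If $e\to^*e_1$, $e'\to^*e_1'$ and $(e_1,e_1')\in E_k(R)$, then $(e,e')\in E_k(R)$. If the observed side took at least one step, then $(e,e')\in E_{k+1}(R)$.
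- **(E3)** Suppose $(e,e')\in E_k(Q)$, and $(C[v],C'[v'])\in E_j(R)$ for all $j\le k$ and $(v,v')\in Q_j$. Then $(C[e],C'[e'])\in E_k(R)$.
- **(E4)** If the observed side diverges, the pair is in every $E_k(R)$.

(E1) and (E4) are immediate. (E2) and (E3) follow from two observations. Removing the first $h$ steps of a $k$-bounded run leaves a $(k-h)$-bounded run. A $k$-bounded run of $C[e]$ begins with a $k$-bounded run of $e$.

Let $v\bullet u$ stand for either an application $v\,u$ or a call $v.i(u)$. Define

$$\mathrm{Fun}^\bullet(Q,R)_k=\{(v,v'):\ (v\,u,\ v'\bullet u')\in E_{j+1}(R)\text{ for all }j<k,\ (u,u')\in Q_j\},$$

$$\mathrm{Con}^{c,c'}(\bar R)_{k+1}=\{(c(\bar v),c'(\bar v')):\ (v_l,v_l')\in R^l_k\text{ for all }l\}.$$

We write $\mathrm{Fun}$ for application and $\mathrm{Fun}^i$ for the call of method $i$. Both operators are *contractive*: index $k$ of the result depends only on indices below $k$ of the arguments. For $\mathrm{Fun}^\bullet$ this holds because an application or call needs at least one step to reach a value.

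**Lemma 1 (compatibility).**

1. Suppose $v'\bullet u'\to e'[u'/x]$ for all values $u'$, and $(e[u/x],e'[u'/x])\in E_j(R)$ for all $j<k$ and $(u,u')\in Q_j$. Then $(\lambda x.e,v')\in\mathrm{Fun}^\bullet(Q,R)_k$.
2. If $(e_1,e_1')\in E_k(\mathrm{Fun}^\bullet(Q,R))$ and $(e_2,e_2')\in E_k(Q)$, then $(e_1e_2,\ e_1'\bullet e_2')\in E_k(R)$.
3. If $(e_l,e_l')\in E_k(R^l)$ for all $l$, then $(c(\bar e),c'(\bar e'))\in E_k(\mathrm{Con}^{c,c'}(\bar R))$.
4. Let two case expressions have scrutinees in $E_k(P)$, where $P$ is a union of relations $\mathrm{Con}^{c,c'}(\bar Q)$. Suppose that for each member of the union they have branches $c(\bar x)\mapsto e$ and $c'(\bar x)\mapsto e'$ respectively, with $(e[\bar v/\bar x],e'[\bar v'/\bar x])\in E_j(R)$ for all $j<k$ and $(\bar v,\bar v')\in\bar Q_j$. Then the case expressions are in $E_k(R)$.

*Proof.* Part 1 is (E2). In the other parts, (E3) reduces the claim to operands that are values related at some index $j\le k$. The case $j=0$ is trivial. For $j>0$, parts 2 and 3 follow from the definitions, using the arguments at index $j-1$. In part 4 both sides step to branches related at index $j-1$, and (E2) applies. ∎

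### Reynolds's interpretation of $\mathsf F_{\omega\mu}$

We use the standard metric construction (compare [MPS86]). Indexed relations form a nonempty complete bounded ultrametric space $[\![\star]\!]$, with distance $2^{-k}$ when the first disagreement is at index $k$. Let $[\![\kappa\to\kappa']\!]$ be the space of non-expansive maps. Such spaces form a cartesian closed category. An interpretation of the type constants therefore gives an interpretation $S_\tau^\delta$ of all type expressions in environments $\delta$, and it respects $\beta\eta$ and substitution.

Interpret the constants so that

$$S^\delta_\tau=\bigcap_{\bar Q}\mathrm{Fun}\big(S_\sigma^{\delta[\bar\beta\mapsto\bar Q]},S_{\sigma'}^{\delta[\bar\beta\mapsto\bar Q]}\big)\quad\text{if $\tau$ has clause }[\bar\beta]\,\sigma\Rightarrow\sigma',$$

$$S^\delta_\tau=\bigcup_{[\bar\beta]\,c(\bar\sigma)}\ \bigcup_{\bar Q}\mathrm{Con}^{c,c}\big(S_{\bar\sigma}^{\delta[\bar\beta\mapsto\bar Q]}\big)\quad\text{if $\tau$ is positive.}$$

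Here $\bar Q$ ranges over the spaces interpreting the kinds of $\bar\beta$. For the nonrecursive constants these equations are definitions. For $\mu_\kappa$ and the $H$'s they are fixed-point equations of contractive maps, which Banach's theorem solves.

**Lemma 2.** If $\Gamma\vdash e:\tau$ in $\mathsf F_{\omega\mu}$, and the value substitutions $\gamma,\gamma'$ are pointwise related by $S^\delta_\Gamma$ at index $k$, then $(e\gamma,e\gamma')\in E_k(S^\delta_\tau)$.

*Proof.* Induct on the derivation, using (E1), (E4) and Lemma 1. In (abs) and (case), extend $\delta$ by the given $\bar Q$. In (app) and (con), take $\bar Q=S^\delta_{\bar\upsilon}$. ∎

## 4. Ground types and their labels

Call the type variables of kind $\star$ *atoms*. A type expression is *ground* if all its free variables are atoms. Free variables are always read off the normal form. A ground type $t$ of kind $\star$ is an atom, or negative, or positive.

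An *instance* of a non-atomic ground type $t$ consists of a clause of $t$, with prefix $[\bar\beta;\Phi]$, and a tuple $\bar z$ of ground expressions such that every equation of $\Phi[\bar z/\bar\beta]$ has equal sides. Distinct atoms count as unequal.

The *components* of the instance are the types in the clause, with $\bar z$ substituted for $\bar\beta$. Its *new atoms* are those free in $\bar z$ but not in $t$, listed in order of first occurrence.

Permutations of atoms act on pairs consisting of a type and one of its instances. There are countably many orbits. Number them once and for all, and call the number of the orbit the **label** of the instance. Let $I(t)$ be the set of labels of instances of $t$. Then $I(\pi t)=I(t)$ for every permutation $\pi$.

**Lemma 3.** Let $i\in I(t)$, and let $r$ be the number of new atoms of an instance with label $i$. For each list $\bar b$ of $r$ distinct atoms not free in $t$, exactly one instance of $t$ has label $i$ and new atoms $\bar b$. The free atoms of its components lie in $\mathrm{fv}(t)\cup\bar b$.

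*Proof.* Two instances of $t$ have the same label exactly when a permutation fixing $t$ carries one to the other. A permutation fixes $t$ exactly when it fixes each free atom of $t$. These permutations act transitively on the lists $\bar b$. One that also fixes the new atoms of an instance fixes its tuple, and hence the instance. The last claim holds because the free variables of a clause of $t$ are free in $t$. ∎

We may thus treat $\bar b$ as *bound names*. We write the instance with label $i$ as

$$[\bar b]\ s_i\Rightarrow t_i\qquad\text{or}\qquad[\bar b]\ c_i(\bar t_i),$$

and write $\bar z_i$ for its tuple. In effect, $t$ now has countably many clauses, but they have **no equations and bind only variables of kind $\star$**.

For example, $\forall\alpha.\,\mathsf{Eq}(\alpha,a)\to\alpha$ has different labels for $\alpha:=a$, $\alpha:=b$, $\alpha:=b\times b$ and $\alpha:=b\times b'$. The type $\mathsf{Eq}(a,a)$ has one label, and $\mathsf{Eq}(b,a)$ has none.

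Let $\rho$ map atoms to indexed relations. Define $R^\rho_{t,d}$ by recursion on the *depth* $d$. For an atom, $R^\rho_{a,d}=\rho(a)$. For other $t$, let $R^\rho_{t,0}$ relate everything, and put

$$R^\rho_{t,d+1}=\bigcap_{i\in I(t)}\bigcap_{\bar Q}\mathrm{Fun}^i\big(R^{\rho[\bar b\mapsto\bar Q]}_{s_i,d},R^{\rho[\bar b\mapsto\bar Q]}_{t_i,d}\big)\qquad(t\text{ negative}),$$

$$R^\rho_{t,d+1}=\bigcup_{i\in I(t)}\bigcup_{\bar Q}\mathrm{Con}^{c_i,\mathsf{in}_i}\big(R^{\rho[\bar b\mapsto\bar Q]}_{\bar t_i,d}\big)\qquad(t\text{ positive}).$$

By Lemma 3, a simultaneous induction on $d$ shows three things: $R^\rho_{t,d}$ depends only on the values of $\rho$ on $\mathrm{fv}(t)$; $R^\rho_{\pi t,d}=R^{\rho\circ\pi}_{t,d}$; and the definition is independent of the choice of the names $\bar b$.

## 5. The back-translation

### 5.1 Conversions

Let $k\preceq m$ mean $k\le m$ in the forward direction, and let it always be true in the backward direction. For a closed value $p$, write $p:Q\rightsquigarrow_mR$ if

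$$(v,\ p\,v')\in E_k(R)\quad\text{whenever }k\preceq m\text{ and }(v,v')\in Q_k.$$

By (E3), it follows that $(e,\,p\,e')\in E_k(R)$ whenever $k\preceq m$ and $(e,e')\in E_k(Q)$. We always have $\lambda x.x:R\rightsquigarrow_mR$ and $\lambda x.\Omega:Q\rightsquigarrow_0R$.

**Lemma 4.** Let $k\preceq m+1$.

1. Let $p:Q'\rightsquigarrow_mQ$, $q:R\rightsquigarrow_mR'$ and $(v,v')\in\mathrm{Fun}^\bullet(Q,R)_k$. Let $\circ$ also be an application or a call, and suppose the value $v''$ satisfies $v''\circ u\to q\,(v'\bullet(p\,u))$ for all values $u$. Then $(v,v'')\in\mathrm{Fun}^\circ(Q',R')_k$.
2. Let $k\ge1$, and let $p_l:Q^l\rightsquigarrow_mR^l$ and $(v_l,v_l')\in Q^l_{k-1}$ for all $l$. If $e'\to^+c'(p_1v_1',\dots,p_rv_r')$, then $(c(\bar v),e')\in E_k(\mathrm{Con}^{c,c'}(\bar R))$.

*Proof.* (1) Let $j<k$ and $(u,u')\in Q'_j$. Then $j\preceq m$, so $(u,\,p\,u')\in E_j(Q)$. We need $(v\,u,\ v''\circ u')\in E_{j+1}(R')$.

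In the backward direction, Lemma 1(2) and the property of $q$ give $(v\,u,\ q(v'\bullet(p\,u')))\in E_j(R')$. Now apply (E2).

In the forward direction, suppose $v\,u$ has a $(j+1)$-bounded run of length $h\ge1$ to a value $y$. Then $|u|\le j$, so $p\,u'$ evaluates to some $u''$ with $(u,u'')\in Q_j$. Hence $v'\bullet u''$ evaluates to some $y'$ with $(y,y')\in R_{j+1-h}$. Since $|y|\le j+1-h\le m$, the term $q\,y'$ evaluates to some $y''$ with $(y,y'')\in R'_{j+1-h}$, as required.

(2) We have $(v_l,\,p_lv_l')\in E_{k-1}(R^l)$. In the backward direction, use Lemma 1(3) and (E2). In the forward direction we may assume $|c(\bar v)|\le k$. Then $|v_l|\le k-1$, so each $p_lv_l'$ evaluates to a value related to $v_l$ by $R^l_{k-1}$. ∎

Define terms $\mathrm{co}_t^{d,d'}$ that change the depth. For an atom, take $\lambda x.x$. For other $t$, take $\lambda x.\Omega$ if $d=0$ or $d'=0$, and otherwise put

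$$\mathrm{co}_t^{d+1,d'+1}=\lambda f.\big\langle i\mapsto\lambda x.\ \mathrm{co}_{t_i}^{d,d'}\big(f.i(\mathrm{co}_{s_i}^{d',d}\,x)\big)\big\rangle_{i\in I(t)}\qquad(t\text{ negative}),$$

$$\mathrm{co}_t^{d+1,d'+1}=\lambda x.\ \mathsf{case}\ x\ \mathsf{of}\ \{\mathsf{in}_i(\bar y)\mapsto\mathsf{in}_i(\mathrm{co}^{d,d'}_{\bar t_i}\,\bar y)\}_{i\in I(t)}\qquad(t\text{ positive}).$$

Tuples are converted componentwise. These terms are unchanged by permuting the atoms of $t$.

**Lemma 5.** For all $\rho$, $\ \mathrm{co}_t^{d,d'}:R^\rho_{t,d}\rightsquigarrow_{\min(d,d')}R^\rho_{t,d'}$.

*Proof.* Induct on $\min(d,d')$. The base cases were noted before Lemma 4. For negative $t$, the application steps to an object; apply Lemma 4(1) for each $i$ and $\bar Q$. For positive $t$, apply Lemma 4(2) with the $i$ and $\bar Q$ that witness the given related pair. ∎

### 5.2 Translating derivations

Fix $n$. Put ${\uparrow_t}=\mathrm{co}_t^{n,n+1}$ and ${\downarrow_t}=\mathrm{co}_t^{n+1,n}$.

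A *grounding* of $\Psi$ is a substitution $\xi$ of ground expressions for all type variables that unifies $\Psi$. For a derivation of $\Psi;\Gamma\vdash e:\tau$ and a grounding $\xi$ of $\Psi$, we define an extended term $B_\xi(e)$ by recursion on the derivation.

Variables and $\Omega$ are unchanged. Rule (conv) is ignored, because $\xi$ makes its two types equal. Each remaining rule uses the clauses of some type. Let $t$ be the image of that type under $\xi$, and put

$$\begin{aligned}
B_\xi(\lambda x.e)&={\downarrow_t}\,\langle i\mapsto\lambda x.B_{\xi_i}(e)\rangle_{i\in I(t)},\\
B_\xi(\mathsf{case}\ e\ \mathsf{of}\ \{c(\bar x)\mapsto e_c\})&=\mathsf{case}\ {\uparrow_t}B_\xi(e)\ \mathsf{of}\ \{\mathsf{in}_i(\bar x)\mapsto B_{\xi_i}(e_{c_i})\}_{i\in I(t)},\\
B_\xi(e\,e')&=({\uparrow_t}B_\xi(e)).i\,(B_\xi(e')),\\
B_\xi(c(\bar e))&={\downarrow_t}\,\mathsf{in}_i(B_\xi(\bar e)).
\end{aligned}$$

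In the first two lines, choose the new atoms $\bar b$ of label $i$ outside the free atoms of $\Gamma\xi$, $\tau\xi$ and $t$, and put $\xi_i=\xi[\bar\beta\mapsto\bar z_i]$. By the definition of an instance, $\xi_i$ is a grounding of the premise's equations $\Psi,\Phi$.

In the last two lines, the rule supplies $\bar\upsilon$ with $\Psi\models\Phi[\bar\upsilon/\bar\beta]$. So $\bar\upsilon\xi$ is the tuple of an instance of $t$, and $i$ denotes its label.

**Lemma 6.** If $k\preceq n$ and $\gamma,\gamma'$ are pointwise related by $R^\rho_{\Gamma\xi,n}$ at index $k$, then

$$(e\gamma,\ B_\xi(e)\gamma')\in E_k(R^\rho_{\tau\xi,n}).$$

*Proof.* Induct on the derivation, for all $\xi,\rho,k,\gamma,\gamma'$. Rules (var), (Ω) and (conv) are immediate. By Lemma 5, $\uparrow_t$ and $\downarrow_t$ convert between $R^\rho_{t,n}$ and $R^\rho_{t,n+1}$ at all indices $k\preceq n$.

*(abs).* Fix $i$ and $\bar Q$, and put $\rho'=\rho[\bar b\mapsto\bar Q]$. We have $\Gamma\xi_i=\Gamma\xi$, and the atoms $\bar b$ are not free in it. So $\gamma,\gamma'$ remain related under $\rho'$. The induction hypothesis for $\xi_i,\rho'$ and Lemma 1(1) put the abstraction and the object in $\mathrm{Fun}^i(R^{\rho'}_{s_i,n},R^{\rho'}_{t_i,n})_k$. Since $i$ and $\bar Q$ were arbitrary, they are related by $R^\rho_{t,n+1}$ at index $k$. Now apply $\downarrow_t$.

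*(case).* After $\uparrow_t$, the scrutinees are in $E_k(R^\rho_{t,n+1})$. For each $i$ and $\bar Q$, apply the induction hypothesis to $e_{c_i}$ with $\xi_i$ and $\rho[\bar b\mapsto\bar Q]$. By the choice of $\bar b$, the relations for $\Gamma\xi$ and $\tau\xi$ do not change. Lemma 1(4) finishes the case.

*(app).* Let $\bar b$ be the new atoms of the instance given by $\bar\upsilon\xi$. They may be free in $\Gamma\xi$, but they are not free in $t$. We may therefore use them as the bound names in the definition of $R^\rho_{t,n+1}$. Taking $\bar Q=\rho(\bar b)$ gives

$$R^\rho_{t,n+1}\subseteq\mathrm{Fun}^i(R^\rho_{s_i,n},R^\rho_{t_i,n}).$$

Now use the induction hypotheses, $\uparrow_t$ and Lemma 1(2).

*(con).* The same choice gives $\mathrm{Con}^{c,\mathsf{in}_i}(R^\rho_{\bar t_i,n})\subseteq R^\rho_{t,n+1}$. Use the induction hypotheses, Lemma 1(3) and $\downarrow_t$. ∎

### 5.3 The interface

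We now convert between tables and ordinary values. This step requires the interface type to be an F-type.

Let $\tau$ be an F-type, and let $\theta$ be a finite ground substitution whose domain contains $\mathrm{fv}(\tau)$. Put

$$S[\tau,\theta,\rho]=S^\delta_\tau,\qquad\text{where }\delta(\alpha)=R^\rho_{\theta\alpha,n}.$$

Suppose $\tau$ is not a variable. Each label $i\in I(\tau\theta)$ comes from a clause of $\tau$, binding some $\bar\beta$. Choose its new atoms $\bar b$ not free in the range of $\theta$, and put $\theta_i=\theta[\bar\beta\mapsto\bar z_i]$. The components of the instance are the images under $\theta_i$ of the F-types in the clause.

The clause has no equations and binds only variables of kind $\star$. It therefore has a **generic instance**, whose tuple is simply a list $\bar b$ of distinct new atoms. Write $g$ for its label, or $g(c)$ for the clause with constructor $c$.

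For $d\le n$, define $\mathrm{In}^d_{\tau,\theta}$ and $\mathrm{Out}^d_{\tau,\theta}$ by recursion on $d$.

- For a variable, $\mathrm{In}^d_{\alpha,\theta}=\mathrm{co}^{n,d}_{\theta\alpha}$ and $\mathrm{Out}^d_{\alpha,\theta}=\mathrm{co}^{d,n}_{\theta\alpha}$.
- For other $\tau$ and $d=0$, both are $\lambda x.\Omega$.
- If $\tau$ has clause $[\bar\beta]\,\sigma\Rightarrow\sigma'$, then

$$\begin{aligned}
\mathrm{In}^{d+1}_{\tau,\theta}&=\lambda f.\big\langle i\mapsto\lambda x.\ \mathrm{In}^d_{\sigma',\theta_i}\big(f\,(\mathrm{Out}^d_{\sigma,\theta_i}x)\big)\big\rangle_{i\in I(\tau\theta)},\\
\mathrm{Out}^{d+1}_{\tau,\theta}&=\lambda f.\lambda x.\ \mathrm{Out}^d_{\sigma',\theta_g}\big(f.g(\mathrm{In}^d_{\sigma,\theta_g}x)\big).
\end{aligned}$$

- If $\tau$ has clauses $[\bar\beta]\,c(\bar\sigma_c)$, then

$$\begin{aligned}
\mathrm{In}^{d+1}_{\tau,\theta}&=\lambda x.\ \mathsf{case}\ x\ \mathsf{of}\ \{c(\bar y)\mapsto\mathsf{in}_{g(c)}(\mathrm{In}^d_{\bar\sigma_c,\theta_{g(c)}}\bar y)\}_c,\\
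\mathrm{Out}^{d+1}_{\tau,\theta}&=\lambda x.\ \mathsf{case}\ x\ \mathsf{of}\ \{\mathsf{in}_i(\bar y)\mapsto c_i(\mathrm{Out}^d_{\bar\sigma_{c_i},\theta_i}\bar y)\}_{i\in I(\tau\theta)}.
\end{aligned}$$

**Lemma 7.** For $d\le n$ and all $\rho$,

$$\mathrm{In}^d_{\tau,\theta}:S[\tau,\theta,\rho]\rightsquigarrow_dR^\rho_{\tau\theta,d}\qquad\text{and}\qquad\mathrm{Out}^d_{\tau,\theta}:R^\rho_{\tau\theta,d}\rightsquigarrow_dS[\tau,\theta,\rho].$$

*Proof.* Induct on $d$, for all $\tau,\theta,\rho$. Variables are covered by Lemma 5, and for other types $d=0$ is immediate.

For the step, take a pair related at an index $k\ge1$ with $k\preceq d+1$. In each case below we use an environment $\rho'=\rho[\bar b\mapsto\bar Q]$. Since the atoms $\bar b$ are not free in the range of $\theta$, for each type $\sigma$ in the clause we have

$$S[\sigma,\theta_i,\rho']=S_\sigma^{\delta[\bar\beta\mapsto\bar P]},\qquad\text{where }\bar P=R^{\rho'}_{\bar z_i,n}.$$

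For a generic label, $\bar P=\bar Q$.

*In, negative.* We must treat every $i$ and $\bar Q$. Instantiate the intersection defining $S^\delta_\tau$ at $\bar P$. Then apply Lemma 4(1) with the induction hypotheses for $\theta_i,\rho'$.

*Out, negative.* We must treat every tuple $\bar Q$ of relations for $\bar\beta$. Instantiate the intersection defining $R^\rho_{\tau\theta,d+1}$ at the generic label and $\bar Q$. Then apply Lemma 4(1) with the induction hypotheses for $\theta_g,\rho'$.

*In, positive.* Membership in $S^\delta_\tau$ has witnesses $c$ and $\bar Q$. Lemma 4(2), with the induction hypotheses for $\theta_{g(c)},\rho'$, gives the conclusion with witnesses $g(c)$ and $\bar Q$.

*Out, positive.* Membership in $R^\rho_{\tau\theta,d+1}$ has witnesses $i$ and $\bar Q$. Lemma 4(2), with the induction hypotheses for $\theta_i,\rho'$, gives the conclusion with witnesses $c_i$ and $\bar P$. ∎

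### 5.4 Finite truncations are System F terms

For $w\in\mathbb N$, obtain $e|_w$ from $e$ as follows. Delete all methods and $\mathsf{in}_i$-branches with $i>w$. Replace every call $e_1.i(e_2)$ and every term $\mathsf{in}_i(\bar e)$ with $i>w$ by $\Omega$. The result is well-founded and finitely branching, hence finite.

More generally, a *pruning* of a term is obtained by deleting some methods and branches and replacing some subterms by $\Omega$.

**Lemma 8.** Let $e$ be closed. If a pruning of $e$ terminates, so does $e$. If $e$ terminates, so does $e|_w$ for some $w$.

*Proof.* Pruning is compatible with substitution, and a pruning is a value only if the original term is. A terminating run never evaluates $\Omega$ and never selects a missing method or branch. So $e$ can follow such a run step by step.

Conversely, take $w$ above all labels of calls and constructors that occur outside function bodies, methods and branches in the terms of the run. There are finitely many. Truncation at $w$ then preserves every step of the run and sends its last term to a value. ∎

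Let $\mathsf F_\mu^+$ be $\mathsf F_\mu$ with finite record and variant types

$$\textstyle\prod_i\forall\bar b_i.(X_i\to Y_i)\qquad\text{and}\qquad\sum_i\exists\bar b_i.\,\bar X_i,$$

and the usual rules. An object or case expression has one method or branch for each listed $i$, checked with $\bar b_i$ fresh. A call or an $\mathsf{in}_i$ may instantiate $\bar b_i$ with any types.

These constructs are abbreviations. Expand records and variants into iterated products and sums, putting label $i$ in position $i$ and padding with $1$ or $0$. Objects become tuples of polymorphic functions. Each $\mathsf{in}_i$ becomes a composite of injections, packs and pairs, and case expressions become nested cases. A call $e.i(e')$ becomes

$$\mathsf{case}\ \mathsf{pair}(e,e')\ \mathsf{of}\ \mathsf{pair}(f,x)\mapsto \mathrm{proj}_i\,f\,()\cdots()\,x .$$

This expansion fixes $\mathsf F_\mu$ and introduces no recursive types. It preserves typing, values and evaluation contexts, and turns each step into one or more steps. Well-typed $\mathsf F_\mu^+$-terms do not get stuck, by the usual progress and preservation argument. Hence a closed well-typed term terminates exactly when its expansion does.

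Fix $w$. Define $\lfloor a\rfloor_d=a$ for atoms. For other ground $t$, let $\lfloor t\rfloor_0=1$ and, according to polarity,

$$\lfloor t\rfloor_{d+1}=\prod_{i\in I(t),\,i\le w}\forall\bar b.\,(\lfloor s_i\rfloor_d\to\lfloor t_i\rfloor_d)\qquad\text{or}\qquad\sum_{i\in I(t),\,i\le w}\exists\bar b.\,\lfloor\bar t_i\rfloor_d .$$

By Lemma 3 and induction on $d$, we have $\mathrm{fv}\lfloor t\rfloor_d\subseteq\mathrm{fv}(t)$ and $\lfloor\pi t\rfloor_d=\pi\lfloor t\rfloor_d$. A different choice of the names $\bar b$ therefore gives an $\alpha$-equivalent type. These types contain no $\mu$, $H$, $D$, equations or higher kinds.

Write $\tau\lfloor\theta\rfloor$ for $\tau$ with each free $\alpha$ replaced by $\lfloor\theta\alpha\rfloor_n$.

**Lemma 9.** After truncation at $w$, the following hold in $\mathsf F^+_\mu$:

1. $\mathrm{co}_t^{d,d'}:\lfloor t\rfloor_d\to\lfloor t\rfloor_{d'}$.
2. $\lfloor\Gamma\xi\rfloor_n\vdash B_\xi(e):\lfloor\tau\xi\rfloor_n$.
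3. $\mathrm{In}^d_{\tau,\theta}:\tau\lfloor\theta\rfloor\to\lfloor\tau\theta\rfloor_d$ and $\mathrm{Out}^d_{\tau,\theta}:\lfloor\tau\theta\rfloor_d\to\tau\lfloor\theta\rfloor$.

The types $\mu$ and $H$ are needed only in part 3, and only if they occur in $\tau$.

*Proof.* Follow the three recursive definitions. A call or constructor whose label exceeds $w$ has become $\Omega$, which has every type. Every object, and every case expression on a variant, has exactly the labels its type requires.

For part 1, each method or branch binds $\bar b$, which is not free in $t$, and uses label $i$ with the identity instantiation $\bar b:=\bar b$.

For part 2, in (abs) and (case) the names $\bar b$ were chosen to meet the freshness conditions. In (app) and (con), rename the bound variables of field $i$ in $\lfloor t\rfloor_{n+1}$ to the new atoms of the instance used. The identity instantiation then gives exactly the translated component types.

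For part 3, negative In and positive Out bind $\bar b$, and use the clause of $\tau\lfloor\theta\rfloor$ with $\bar\beta:=\lfloor\bar z_i\rfloor_n$. Negative Out and positive In use (abs) and (case) for $\tau\lfloor\theta\rfloor$, taking as fresh variables the atoms $\bar b$ of the generic instance. They then use the generic label with the identity instantiation. The types agree because $\lfloor b\rfloor_n=b$. ∎

## 6. Proof of Theorem 1 and the Corollary

Let $M$ be a closed $\mathsf G$-term of closed F-type $\tau$. An *approximation* of $M$ is a sequence of closed extended terms $M^n$ such that:

- in both directions, $(M,M^n)\in E_k(S_\tau)$ for all $k\preceq n$;
- every $M^n|_w$ has type $\tau$ in $\mathsf F^+_\mu$.

By Lemmas 6, 7 and 9, an approximation exists: take $M^n=\mathrm{Out}^n_{\tau,\emptyset}\,B_\xi(M)$, built at depth $n$ with any grounding $\xi$. If $M$ is already in $\mathsf F_\mu$, the constant sequence is also an approximation, by Lemma 2.

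Given an approximation, let $A(M)$ be the set of expansions of all the terms $M^n|_w$. It consists of closed $\mathsf F_\mu$-terms of type $\tau$. For the constant approximation, $A(M)=\{M\}$.

We claim that for any approximations of $K:\tau\to1$ and $M:\tau$,

$$K\,M{\Downarrow}\iff K'M'{\Downarrow}\ \text{ for some }K'\in A(K),\ M'\in A(M).\tag{$*$}$$

Suppose $K\,M$ terminates, and choose $n$ so that its run is $n$-bounded. In the forward direction, Lemma 1(2) gives $(K\,M,K^nM^n)\in E_n(S_1)$. So $K^nM^n$ terminates. By Lemma 8 some truncation of it terminates, and so does the expansion of that truncation.

Conversely, suppose the expansion of $(K^n|_w)(M^{n'}|_{w'})$ terminates. Then that term terminates, and by Lemma 8 so does $K^nM^{n'}$. In the backward direction, $(K\,M,K^nM^{n'})\in E_k(S_1)$ for every $k$. Hence $K\,M$ terminates. This proves $(*)$.

Now take $A(K)$ from the back-translation of $K$. It does not depend on $M$. For each $K'\in A(K)$, apply $(*)$ to $K'$ with its constant approximation. This shows that $K'M{\Downarrow}$ if and only if $K'M'{\Downarrow}$ for some $M'\in A(M)$. Together with $(*)$ for $K$, this gives the equivalence in Theorem 1. The statement about $\mathsf F_\Omega$ follows from the last sentence of Lemma 9. ∎

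For part 1 of the Corollary, let $M\le_{\mathsf F_\mu}N$ and let $K$ be a $\mathsf G$-test with $K\,M{\Downarrow}$. Some $K'\in A(K)$ has $K'M{\Downarrow}$. Hence $K'N{\Downarrow}$, and so $K\,N{\Downarrow}$. The argument for $\mathsf F_\Omega$ is the same, and the reverse inclusions are trivial.

For part 2, by part 1 it suffices to consider an $\mathsf F_\mu$-test $K$. Suppose $K(P\,M){\Downarrow}$. By $(*)$ for the $\mathsf F_\mu$-test $\lambda x.K(P\,x)$, some $M'\in A(M)$ has $K(P\,M'){\Downarrow}$. By hypothesis, $K(Q\,M'){\Downarrow}$. By $(*)$ for $\lambda x.K(Q\,x)$, we get $K(Q\,M){\Downarrow}$. ∎

## 7. Proof of Theorem 2

It is well known that Leibniz equality does not supply injectivity of type constructors (see [YK10]). We turn this into a failure of data abstraction.

For $v\in\{\mathsf{true},\mathsf{false}\}$, use the witnesses $a=b=\mathsf{Bool}$ to form

$$W_v=\mathsf{pack}\big(\mathsf{pack}(v,\ \lambda y.y,\ \lambda\_.\lambda y.y)\big),$$

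where the triple abbreviates nested pairs.

*Equivalence in $\mathsf F_{\omega\mu}$.* Work in the forward direction. Interpret $a$ by the total relation and $b$ by $S_{\mathsf{Bool}}$. The first two components of $W_v$ and $W_{v'}$ are then related at every index.

The relation $S_0$ is total at index $0$ and empty at positive indices. So $\mathrm{Con}^{\mathsf{pair},\mathsf{pair}}(Q,S_0)$ does not depend on $Q$. Thus $a\times0$ and $b\times0$ have the same interpretation, and so do $f(a\times0)$ and $f(b\times0)$ for every interpretation of $f$. The third components are therefore related too.

It follows that $W_v$ and $W_{v'}$ are related at every index, for all $v,v'$. By Lemmas 2 and 1(2), no $\mathsf F_{\omega\mu}$-test separates them.

*Separation in $\mathsf G$.* Consider the test that unpacks its argument as $(x,h,\ell)$ and evaluates

$$\mathsf{case}\ \ell\,()\,\mathsf{refl}(())\ \mathsf{of}\ \mathsf{refl}(\_)\mapsto\mathsf{if}\ h\,x\ \mathsf{then}\ ()\ \mathsf{else}\ \Omega .$$

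Instantiate $f$ with $\lambda z.\mathsf{Eq}(a\times0,z)$. The scrutinee then has type $\mathsf{Eq}(a\times0,b\times0)$. Its equation entails $a=b$, so $h\,x$ is well typed in the branch. The test terminates on $W_{\mathsf{true}}$ and diverges on $W_{\mathsf{false}}$. ∎

## 8. Parametricity at all types

Theorem 1 concerns interfaces that do not mention GADTs. For interfaces that do, a type variable must denote more than a relation. To see why, consider

$$\lambda p.\lambda x.\ \mathsf{case}\ p\ \mathsf{of}\ \mathsf{refl}(\_)\mapsto x\ :\ \mathsf{Eq}(a\times0,b\times0)\to a\to b .$$

Read $a$ as the total relation on $\mathsf{Bool}$ and $b$ as the identity. Both products then denote the identity relation on $\mathsf{Bool}\times0$. If the interpretation of $\mathsf{Eq}$ depended only on these relations, identity extension would relate $\mathsf{refl}(())$ to itself. The Abstraction Theorem would then identify $\mathsf{true}$ and $\mathsf{false}$.

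We therefore interpret a type variable by *a ground type whose atoms carry arbitrary relations*. A single atom gives an arbitrary relation. The identity on a closed type $\sigma$ is given by $\sigma$ itself. For completeness we use biorthogonality, as in [Pit00, DNB12]. All terms in this section are $\mathsf G$-terms.

A *typed relation* $Q$ between closed types $\sigma,\sigma'$ is a decreasing sequence of relations between their closed values, with $Q_0$ total. Write $e\sqsubseteq_je'$ if termination of $e$ in fewer than $j$ steps implies $e'{\Downarrow}$.

- $Q^\top_k$ consists of the pairs $(C,C')$ of closed evaluation contexts, from $\sigma$ and $\sigma'$ to $1$, such that $C[v]\sqsubseteq_jC'[v']$ for all $j\le k$ and $(v,v')\in Q_j$.
- $\hat E_k(Q)$ consists of the pairs $(e,e')$ of closed terms of types $\sigma,\sigma'$ such that $C[e]\sqsubseteq_jC'[e']$ for all $j\le k$ and $(C,C')\in Q^\top_j$.
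- For $k\ge1$, $\mathrm{Lam}(Q,R)_k$ consists of the pairs $(\lambda x.e,\lambda x.e')$ such that $(e[u/x],e'[u'/x])\in\hat E_j(R)$ for all $j<k$ and $(u,u')\in Q_j$.

Let $\rho$ assign typed relations to atoms, and let $\rho_1,\rho_2$ be its two underlying type substitutions. For ground $t$, define a typed relation $L^\rho_t$ between $t\rho_1$ and $t\rho_2$. Put $L^\rho_a=\rho(a)$ and, according to polarity,

$$L^\rho_t=\bigcap_{i\in I(t)}\bigcap_{\bar Q}\mathrm{Lam}\big(L^{\rho[\bar b\mapsto\bar Q]}_{s_i},L^{\rho[\bar b\mapsto\bar Q]}_{t_i}\big)\qquad\text{or}\qquad\bigcup_{i\in I(t)}\bigcup_{\bar Q}\mathrm{Con}^{c_i,c_i}\big(L^{\rho[\bar b\mapsto\bar Q]}_{\bar t_i}\big).$$

Both are restricted to well-typed pairs, and $\bar Q$ ranges over all typed relations. This is a definition by recursion on the index, because $\hat E_j(R)$ depends only on $R_0,\dots,R_j$. Induction on the index gives the same three invariance properties as in Section 4.

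**Theorem 3.**

1. *(Abstraction.) Let $\Psi;\Gamma\vdash e:\tau$ in $\mathsf G$, and let $\xi$ be a grounding of $\Psi$. If $\gamma,\gamma'$ are pointwise related by $L^\rho_{\Gamma\xi}$ at index $k$, then $(e\gamma,e\gamma')\in\hat E_k(L^\rho_{\tau\xi})$.*
2. *(Identity extension.) Let $\xi$ interpret the free variables of $\tau$ by identities, that is, by closed type expressions. For closed $M,N:\tau\xi$, we have $(M,N)\in\hat E_k(L_{\tau\xi})$ for all $k$ if and only if $M\le_{\mathsf G}N$.*

*Proof.* (1) Entailment is stable under substitution. So typing is preserved by substituting types and values, and by discarding equations whose sides are equal. Since $\xi\rho_1$ and $\xi\rho_2$ unify $\Psi$, all terms and evaluation contexts used below are well typed.

On well-typed terms, $\hat E$ satisfies (E1) and (E4), with the left side observed. It satisfies (E3): under the hypothesis of (E3), if $j\le k$ and $(C_0,C_0')\in R^\top_j$, then $(C_0[C],C_0'[C'])\in Q^\top_j$. Finally, if both terms take one step to a pair in $\hat E_k(R)$, they are in $\hat E_{k+1}(R)$, because $R^\top_{j+1}\subseteq R^\top_j$. These facts give Lemma 1 for $\hat E$, with $\mathrm{Lam}$ in place of $\mathrm{Fun}$. Its first part is now the definition of $\mathrm{Lam}$.

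Induct on the derivation as in Lemma 6, with no conversions. In (conv), the two ground types coincide. In (abs) and (case), for each $i$ and $\bar Q$, choose $\bar b$ fresh and apply the induction hypothesis with $\xi_i$ and $\rho[\bar b\mapsto\bar Q]$. In (app) and (con), use the label of the instance $\bar\upsilon\xi$, its new atoms $\bar b$, and $\bar Q=\rho(\bar b)$.

(2) Suppose $M,N$ are related at all indices, and let $K$ be a test. Part 1 relates $K$ to itself, so $(K\,M,K\,N)\in\hat E_k(L_1)$ for all $k$. The pair of empty contexts lies in every $(L_1)^\top_k$. Hence $K\,M{\Downarrow}$ implies $K\,N{\Downarrow}$.

Conversely, suppose $M\le_{\mathsf G}N$. Let $(C,C')\in(L_{\tau\xi})^\top_j$, and let $C[M]$ terminate in fewer than $j$ steps. Part 1 relates $M$ to itself, so $C'[M]{\Downarrow}$. The test $\lambda x.C'[x]$ then gives $C'[N]{\Downarrow}$. ∎

**Example.** Take the GADT of sequences, with constructors

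$$\mathsf{inj}:\forall\beta.\ \beta\to\mathsf{Seq}\,\beta,\qquad\mathsf{pairing}:\forall\beta_1\beta_2.\ (\mathsf{Seq}\,\beta_1,\mathsf{Seq}\,\beta_2)\to\mathsf{Seq}(\beta_1\times\beta_2).$$

The motivating free theorem of [CJ24] says that a function $f:\forall\alpha.\,\alpha\to\mathsf{Seq}\,\alpha$, applied to $v$, returns a sequence containing only $v$ as data. Theorem 3 determines the result completely, for closed $f$ and a closed value $v:\sigma$.

Interpret $\alpha$ by an atom $a$ carrying the relation $\{(v,v)\}$ at positive indices. The only instance of $\mathsf{Seq}\,a$ is $\mathsf{inj}(a)$. So from index $2$ on, the only related pair at this type is $(\mathsf{inj}(v),\mathsf{inj}(v))$. For any test $K$, the contexts $(\lambda y.K\,y)[\cdot]$ and $(\lambda\_.K\,\mathsf{inj}(v))[\cdot]$ each need at least one step on a value, so they are related in both orders at every index. By abstraction, $f\,()\,v$ is related to itself. Hence it either diverges or is observationally equivalent to $\mathsf{inj}(v)$, even when $\sigma$ is a product type.
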